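\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ch}{char}

\title{A short proof of the classification of $p$-groups\\ with large Noether number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cziszter determined the finite $p$-groups $G$ whose Noether number is at least $|G|/p$, over fields of characteristic zero or greater than $p$. We give a short proof of this theorem, valid in every characteristic different from $p$.
\end{abstract}

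\section{Introduction}

Let a finite group $G$ act linearly on a finite dimensional vector space $V$ over a field $\F$ in which $|G|\neq 0$. We write $\beta(G,V)$ for the least $d$ such that the algebra of invariants $\F[V]^G$ is generated in degrees at most $d$. The supremum $\beta(G)$ of these numbers over all $V$ is the Noether number of $G$. One always has $\beta(G)\le |G|$ (see \cite{noether}, \cite{fleischmann}, \cite{fogarty}), and the inequality is strict unless $G$ is cyclic (see \cite{schmid}, \cite{DH}, \cite{sezer}). The groups with $\beta(G)\ge\frac12|G|$ were listed in \cite{CzD}; later upper bounds are found in \cite{HMP} and, for nilpotent groups, in \cite{HZ}. For odd $p$ let $H_p$ be the Heisenberg group, that is, the non-abelian group of order $p^3$ and exponent $p$. The subject of this note is the following theorem, proved by Cziszter \cite{Cz} when $\ch(\F)$ is $0$ or greater than $p$:

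\begin{theorem}\label{main}
Let $p$ be a prime, $G$ a finite $p$-group and $\ch(\F)\neq p$. Then $\beta(G)\ge\frac1p|G|$ if and only if $G$ contains a cyclic subgroup of index at most $p$, or $G\cong C_2^3$, or $G\cong H_3$.
\end{theorem}

As in \cite{Cz}, the difficulty is concentrated in one family of groups:

\begin{theorem}\label{heis}
If $p\ge5$ is a prime and $\ch(\F)\neq p$, then $\beta(H_p)\le p^2-1$.
\end{theorem}

The last remark of \cite{Cz} asks whether this bound holds without the restriction on the characteristic, so Theorem~\ref{heis} answers that question too.

We keep the general plan of \cite{Cz}. One shows that the Hilbert ideal contains all forms of degree $p^2-1$, and for this one adjusts the weights of $p$ chosen variables in a monomial by translating divisors that are invariant under a subgroup of index $p$. The new step is to split off one semi-invariant first. After that, translating a single short invariant divisor just multiplies the monomial by a primitive $p$th root of unity $\omega$, modulo the ideal. We then carry out one such translation in two ways and obtain the factors $\omega$ and $\omega^p=1$, so the monomial lies in the ideal. This replaces the description of the irreducible modules, the factorisations needed to translate divisors in compensating pairs, and the induction by polarisation, which was the source of the restriction on $\ch(\F)$. In addition, our reduction to Theorem~\ref{heis} treats all primes alike, whereas for $p=2$ the proof in \cite{Cz} relies on the classification in \cite{CzD}. No result of \cite{Cz} is assumed.

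Section~\ref{sec:zerosum} recalls the zero-sum facts that we use, and Section~\ref{sec:reduction} derives Theorem~\ref{main} from the statements about Heisenberg groups. After a lemma on semi-invariants in Section~\ref{sec:invariant}, we prove Theorem~\ref{heis} in Section~\ref{sec:heis}. The lower bound for $H_3$ is given in Section~\ref{sec:three}.

\section{Preliminaries on zero-sum sequences}\label{sec:zerosum}

The Davenport constant $\D(A)$ of a finite abelian group $A$, written additively, is the least $d$ such that every sequence of $d$ elements of $A$ has a non-empty subsequence with sum zero. By Olson's theorem \cite{olson},
\begin{align}\label{olson}
\D(C_p^r)=r(p-1)+1 .
\end{align}
The following facts are standard (see \cite[Chapters~5 and~6]{GH}); we include their short proofs.

\begin{lemma}\label{zs}
Let $p$ be a prime and $k\ge1$.
\begin{enumerate}[(i)]
\item A sequence of at least $3p-2$ elements of $C_p^2$ has a zero-sum subsequence of length $p$ or $2p$.
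\item A sequence of at least $kp+p-1$ elements of $C_p^2$ has $k$ disjoint non-empty zero-sum subsequences.
\item Given $p-1$ non-zero elements of $C_p$, every element of $C_p$ is the sum of some (possibly none) of them.
\item A sequence of $p-1$ elements of $C_p$, not all equal, has a non-empty zero-sum subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Append a third coordinate $1$ to $3p-2$ of the terms and use \eqref{olson} with $r=3$.

(ii) The case $k=1$ is \eqref{olson}. By \eqref{olson} a zero-sum sequence of length $2p$ splits into two non-empty zero-sum sequences. So for $k\ge2$ part (i) provides a non-empty zero-sum subsequence of length at most $p$. Remove it and use induction.

(iii) No non-empty proper subset of $C_p$ is stable under adding a non-zero element. Hence each new term enlarges the set of subsums, which starts as $\{0\}$, until it is $C_p$.

(iv) Let $s_1\neq s_2$. Two of the $p+1$ elements $0$, $s_2$ and $s_1+\dots+s_j$ ($1\le j\le p-1$) coincide, and their difference is the sum of a non-empty subsequence.
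\end{proof}

\section{Reduction to the Heisenberg groups}\label{sec:reduction}

The number $\beta(G)$ depends on $\F$ only through its characteristic \cite{knop}, so from now on $\F$ is algebraically closed and $\ch(\F)\neq p$. We use four general facts, all recalled in \cite[Section~1]{CzD}. The Noether number of a subgroup of $G$ is at most $\beta(G)$; for abelian $A$ we have $\beta(A)=\D(A)$; for non-cyclic $G$ we have $\beta(G)\le|G|-1$; and
\begin{align}\label{red}
\beta(G)\le p\,\beta(G/N)+p-1\qquad\text{if } N\triangleleft G \text{ and } N\cong C_p^2 .
\end{align}
The last one is \cite[Lemma~1.4]{CzD} combined with the value $kp+p-1$ of the $k$th Davenport constant of $C_p^2$. From group theory we need that a $p$-group with no normal subgroup isomorphic to $C_p^2$ is cyclic, dihedral, semi-dihedral or generalised quaternion \cite[Lemma~1.4]{berk}, and hence has a cyclic subgroup of index at most $p$.

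\begin{proof}[Proof of Theorem~\ref{main} (assuming Theorem~\ref{heis})]
If $C\le G$ is cyclic of index at most $p$, then $\beta(G)\ge\beta(C)=|C|\ge\frac1p|G|$. Suppose that $G$ has no such subgroup, so that $|G|\ge p^3$.

If $|G|=p^3$, then $G$ has exponent $p$, so it is $C_p^3$ or $H_p$. Now $\beta(C_p^3)=3p-2$ is at least $p^2$ exactly when $p=2$. By Theorem~\ref{heis} and Proposition~\ref{three} below, $\beta(H_p)\ge p^2$ exactly when $p=3$.

If $|G|\ge p^4$, it suffices to find a normal subgroup $N\cong C_p^2$ with $G/N$ non-cyclic, for then \eqref{red} gives
\[
\beta(G)\le p\Bigl(\frac{|G|}{p^2}-1\Bigr)+p-1<\frac1p|G| .
\]
Take any normal subgroup $M\cong C_p^2$. If $G/M$ is non-cyclic, we are done. Otherwise $G=M\langle g\rangle$ for some $g$. As $\langle g\rangle$ has index greater than $p$, it meets $M$ trivially, and so $g$ has order at least $p^2$. Since $p^2$ does not divide $|\GL(2,p)|$, the element $g^p$ centralises $M$ and is therefore central. Choose central subgroups $Z_1\le M$ and $Z_2\le\langle g^p\rangle$ of order $p$ and put $N=Z_1\times Z_2$. Then $G/N$ is a semidirect product of the non-trivial $p$-groups $M/Z_1$ and $\langle g\rangle/Z_2$, so it is not cyclic.
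\end{proof}

\section{A lemma on semi-invariants}\label{sec:invariant}

Let $R=\F[V]=\bigoplus_{d\ge0}R_d$, with the right action $f^g(v)=f(gv)$. Write $R_+=\bigoplus_{d\ge1}R_d$, and let $I=R_+^GR$ be the Hilbert ideal. If $R_d\subseteq I$, then a homogeneous invariant of degree greater than $d$ lies in $R_+^GR_+$, and averaging over $G$ shows that it lies in $(R_+^G)^2$. Thus
\begin{align}\label{hilb}
R_d\subseteq I\quad\Longrightarrow\quad\beta(G,V)\le d .
\end{align}

By a \emph{semi-invariant} we mean an element $f\in R_+$ such that $f^g=\chi(g)f$ for all $g\in G$, where $\chi:G\to\F^\times$ is a character. If $N\triangleleft G$ and $G/N$ is abelian, then $R_+^N$ is spanned by semi-invariants whose characters belong to $\widehat{G/N}\cong G/N$. A product of semi-invariants lies in $I$ whenever their characters contain a non-empty zero-sum subsequence. In particular, as noted in \cite[Lemma~11]{Cz},
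\begin{align}\label{power}
(R_+^N)^{\D(G/N)}\subseteq I .
\end{align}
The next lemma is a variant of \cite[Lemma~12]{Cz} in which only one factor is moved.

\begin{lemma}\label{shift}
Let $f$ be a semi-invariant whose character $\chi$ has prime order $p\ge3$, and let $A=\ker\chi$. Then for all $b\in G$ and $u,u_1,\dots,u_{p-3}\in R_+^A$ we have
\[
f\,\bigl(u^b-\chi(b)u\bigr)\,u_1\cdots u_{p-3}\in I .
\]
\end{lemma}

\begin{proof}
By multilinearity we may assume that $u$ and the $u_j$ are semi-invariants with characters in $\langle\chi\rangle\cong C_p$. If $u$ has character $\chi$, the expression is zero. Otherwise it is a scalar multiple of $fuu_1\cdots u_{p-3}$. The characters of these $p-1$ factors are not all equal, so Lemma~\ref{zs}(iv) applies.
\end{proof}

\section{The Heisenberg group for $p\ge5$}\label{sec:heis}

In this section $G=H_p$ with $p\ge5$. The centre $Z$ of $G$ has order $p$ and equals the commutator subgroup, and $G/Z\cong C_p^2$. We have $R_1=R_1^Z\oplus L$, where the $G$-submodule $L$ is the sum of the non-trivial eigenspaces of $Z$. Put
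\[
n=p^2-p-1 .
\]

\begin{proposition}\label{key}
If $f$ is a semi-invariant and $m$ is a product of $n$ elements of $L$, then $fm\in I$.
\end{proposition}

\begin{proof}
We may assume that the character $\chi$ of $f$ is non-trivial. Its kernel $A\cong C_p^2$ contains $Z$. Choose $a\in A\setminus Z$ and $b\in G\setminus A$. Then $\omega=\chi(b)$ is a primitive $p$th root of unity, the element $c$ defined by $ba=cab$ generates $Z$, and $A=\langle a,c\rangle$.

Call any $A$-eigenvector in $L$ a \emph{variable} and any product of variables a \emph{monomial}; a divisor of a monomial means a subproduct. The \emph{weight} $\phi(u)=(\phi_c(u),\phi_a(u))\in(\Z/p\Z)^2$ of a monomial $u$ is defined by $u^c=\omega^{\phi_c(u)}u$ and $u^a=\omega^{\phi_a(u)}u$. Weights add under multiplication, and $\phi_c(x)\neq0$ for every variable $x$. By the relation $ba=cab$, the \emph{translates} $u^{b^t}$ of $u$ are monomials too, and
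\begin{align}\label{weight}
\phi(u^{b^t})=\bigl(\phi_c(u),\ \phi_a(u)+t\,\phi_c(u)\bigr).
\end{align}
A \emph{block} is a non-constant monomial of weight $(0,0)$. Blocks lie in $R_+^A$, and their translates are blocks.

Write $h\equiv h'$ for $f(h-h')\in I$. As the variables span $L$, it is enough to prove that $m\equiv0$ for each monomial $m$ of degree $n$. Suppose that $m\not\equiv0$.

\medskip
{\bf A.} {\it If $ur$ is a monomial of degree $n$ and $u$ is a block, then}
\[
u^br\equiv\omega\,ur\quad\text{if }\deg(u)\le p,\qquad\qquad
u^br\equiv\omega^2\,ur\quad\text{if }\deg(u)=2p .
\]

In the first case $\deg(r)\ge(p-3)p+p-1$, so by Lemma~\ref{zs}(ii) a product of $p-3$ blocks divides $r$, and Lemma~\ref{shift} applies. In the second case $u$ is a product of two blocks by \eqref{olson}, and a product of $p-4$ blocks divides $r$ by Lemma~\ref{zs}(ii). Now apply Lemma~\ref{shift} to the two blocks of $u$ in turn.

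Consequently, if a block of degree at most $p$ or equal to $2p$ divides $m$, we may replace it by any of its translates and still have $m\not\equiv0$.

\medskip
{\bf B.} {\it Write $m=x_0\cdots x_{p-1}r$ with variables $x_0,\dots,x_{p-1}$, and fix an index $j$. After changing $r$ alone, we may assume that $r$ has a divisor $w$ such that $x_jw$ is a block of degree at most $p$.}

Since $p\ge5$, we have $\deg(r)=p^2-2p-1\ge3p-2$. By Lemma~\ref{zs}(i) some block $u$ of degree $p$ or $2p$ divides $r$. By Lemma~\ref{zs}(iii) it has a divisor $w$ of degree at most $p-1$ with $\phi_c(w)=-\phi_c(x_j)$. This value is non-zero, so by \eqref{weight} there is a $t$ for which $x_jw^{b^t}$ is a block. Replace $u$ by $u^{b^t}$, as {\bf A} allows, and $w$ by $w^{b^t}$.

\medskip
{\bf C.} {\it We may assume that $m=x_0\cdots x_{p-1}r$, where $i\neq0$ and $\phi(x_j)=(i,ji)$ for all $j$.}

As $n>(p-1)^2$, there are $p$ factors $x_0,\dots,x_{p-1}$ of $m$ on which $\phi_c$ takes the same value $i$. For each $j$ in turn, apply {\bf B} and then translate the block $x_jw$. By \eqref{weight} this can be done so that $x_j$ acquires the weight $(i,ji)$, and the other $p-1$ chosen factors are not affected.

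\medskip
{\bf D.} Put $v=x_0\cdots x_{p-1}$. By {\bf B} we may assume that $m=vws$, where $x_0w$ is a block of degree at most $p$. Then $\phi(w^{b^j})=(-i,-ji)$, so $x_jw^{b^j}$ is a block for every $j$. Consider the monomials
\[
m_j=(x_0\cdots x_{j-1})^b\;x_j\cdots x_{p-1}\;w^{b^j}s\qquad(0\le j\le p).
\]
We obtain $m_{j+1}$ from $m_j$ by applying $b$ to the block $x_jw^{b^j}$, so $m_{j+1}\equiv\omega m_j$ by {\bf A}. Since $m_0=m$ and $b^p=1$, this gives
\[
v^bws=m_p\equiv\omega^pm=m .
\]
But $v$ has weight $\bigl(pi,\binom p2i\bigr)=(0,0)$, so it is itself a block of degree $p$, and {\bf A} also gives
\[
v^bws\equiv\omega m .
\]
Hence $(1-\omega)m\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{heis}]
By \eqref{hilb} it suffices to show that $I$ contains every product $m$ of $p^2-1$ linear forms which are eigenvectors of $Z$. Each factor lies in $R_1^Z$ or in $L$. Since $\D(C_p)=p$, any $p$ of the factors have a subproduct in $R_+^Z$.

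If at least $n$ factors lie in $L$, set $n$ of these aside. The remaining $p$ factors have a subproduct in $R_+^Z$. This subproduct is a sum of semi-invariants, so $m\in I$ by Proposition~\ref{key}.

Otherwise we can set aside $p+1$ factors lying in $R_1^Z$ (compare \cite[Lemma~7]{Cz}). The remaining $p^2-p-2\ge(p-2)p$ factors have $p-2$ disjoint subproducts in $R_+^Z$. Thus $m\in(R_+^Z)^{2p-1}R$, which is contained in $I$ by \eqref{olson} and \eqref{power}.
\end{proof}

\section{The Heisenberg group for $p=3$}\label{sec:three}

It remains to verify the lower bound used in Section~\ref{sec:reduction}. The example is that of \cite[Proposition~16]{Cz}.

\begin{proposition}\label{three}
If $\ch(\F)\neq3$, then $\beta(H_3)\ge9$.
\end{proposition}

\begin{proof}
Let $\omega$ be a primitive third root of unity. The group $H_3$ acts on $\F[x,y,z]$ with generators sending $(x,y,z)$ to $(x,\omega y,\omega^2z)$, to $(\omega x,\omega y,\omega z)$ and to $(y,z,x)$. The first two fix $x^iy^jz^k$ exactly when $i\equiv j\equiv k\pmod3$, so the invariants are spanned by the cyclic orbit sums of such monomials. If $i+j+k<0+3+6$, then two of the exponents are equal and the orbit sum is a symmetric polynomial. Hence the invariants of degree less than $9$ generate only symmetric polynomials, while the invariant $x^6y^3+y^6z^3+z^6x^3$ is not symmetric.
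\end{proof}

\begin{remark}
In fact $\beta(H_3)=9$ by \cite[Corollary~18]{Cz}. The upper bound is not needed for Theorem~\ref{main}, and we do not reprove it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{berk} Y. Berkovich, \emph{Groups of Prime Power Order, Vol.~1}, de Gruyter, Berlin, 2008.

\bibitem{Cz} K. Cziszter, The Noether number of $p$-groups, \emph{J. Algebra Appl.} 18 (2019). Statements are numbered as in the preprint \emph{On the Noether number of $p$-groups}, arXiv:1604.01938.

\bibitem{CzD} K. Cziszter and M. Domokos, Groups with large Noether bound, \emph{Ann. Inst. Fourier} 64 (2014), 909--944.

\bibitem{DH} M. Domokos and P. Heged\H{u}s, Noether's bound for polynomial invariants of finite groups, \emph{Arch. Math.} 74 (2000), 161--167.

\bibitem{fleischmann} P. Fleischmann, The Noether bound in invariant theory of finite groups, \emph{Adv. Math.} 156 (2000), 23--32.

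\bibitem{fogarty} J. Fogarty, On Noether's bound for polynomial invariants of a finite group, \emph{Electron. Res. Announc. Amer. Math. Soc.} 7 (2001), 5--7.

\bibitem{GH} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{HZ} D. Han and H. Zhang, Erd\H{o}s--Ginzburg--Ziv theorem and Noether number for $C_m\ltimes_{\varphi}C_{mn}$, arXiv:1707.03639.

\bibitem{HMP} P. Heged\H{u}s, A. Mar\'oti and L. Pyber, Finite groups with large Noether number are almost cyclic, \emph{Ann. Inst. Fourier} 69 (2019), 1739--1756.

\bibitem{knop} F. Knop, On Noether's and Weyl's bound in positive characteristic, in: \emph{Invariant Theory in All Characteristics}, CRM Proc. Lecture Notes 35, Amer. Math. Soc., 2004, 175--188.

\bibitem{noether} E. Noether, Der Endlichkeitssatz der Invarianten endlicher Gruppen, \emph{Math. Ann.} 77 (1916), 89--92.

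\bibitem{olson} J. E. Olson, A combinatorial problem on finite Abelian groups, I, \emph{J. Number Theory} 1 (1969), 8--10.

\bibitem{schmid} B. J. Schmid, Finite groups and invariant theory, in: \emph{Topics in Invariant Theory}, Lecture Notes in Math. 1478, Springer, 1991, 35--66.

\bibitem{sezer} M. Sezer, Sharpening the generalized Noether bound in the invariant theory of finite groups, \emph{J. Algebra} 254 (2002), 252--263.

\end{thebibliography}

\end{document}
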